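\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\Sch}{\mathscr S(\mathbb R^n)}

\title[A short proof of partial Gelfand-Shilov smoothing]{Quadratic semigroups: a short proof of the partial Gelfand-Shilov smoothing effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of P.~Alphonse's theorem on the partial Gelfand-Shilov smoothing of semigroups generated by accretive quadratic operators. Placing the evolution operator between two suitable unitary phase space translations amounts to multiplying it by an exponential weight. The smoothing estimates therefore follow from contractivity, once a finite-dimensional linear equation has been solved. The proof needs no Mehler formula, Fourier integral operator, FBI transform or polar decomposition. It does not use the algebraic condition in the original statement, and it gives the better short-time rate later found by Alphonse and Bernier.
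\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on quadratic operators}
Throughout this note, $q:\RR^n_x\times\RR^n_\xi\to\CC$ is a quadratic form with $\re q\ge0$, and $Q$ is its complex symmetric matrix. The Weyl quantization $q^w=q^w(x,D_x)$, where $D_x=-i\partial_x$, is a differential operator. On its maximal domain it is maximal accretive, so it generates a strongly continuous semigroup $(e^{-tq^w})_{t\ge0}$ of contractions of $L^2(\RR^n)$, see \cite{Ho} (pp.~425--426). We write $\|\cdot\|$ for the norm of $L^2(\RR^n)$ and for operator norms, $|\cdot|$ for the Hermitian norm of a vector, and $\langle x,y\rangle=\sum_jx_jy_j$.

The symplectic form $\sigma$ on $\CC^{2n}$ and the Hamilton map $F$ of $q$ are defined by
$$\sigma((x,\xi),(y,\eta))=\langle\xi,y\rangle-\langle x,\eta\rangle,\qquad \sigma(X,FY)=\langle X,QY\rangle.$$
As $Q$ is symmetric, we have
\begin{equation}\label{skew}
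\sigma(FX,Y)=-\sigma(X,FY),\qquad X,Y\in\CC^{2n}.
\end{equation}
Following M.~Hitrik and K.~Pravda-Starov \cite{HP}, the singular space of $q$ is
\begin{equation}\label{singular}
S=\bigcap_{j=0}^{2n-1}\Ker\big(\re F(\im F)^j\big)\cap\RR^{2n}.
\end{equation}
By the Cayley-Hamilton theorem, the intersection over all $j\ge0$ is the same space. We denote by $k_0$ the least non-negative integer for which the intersection over $0\le j\le k_0$ already equals $S$. The Euclidean and symplectic orthogonals of $S$ in $\RR^{2n}$ are written $S^\perp$ and $S^{\sigma\perp}$. Both have dimension $2n-\dim S$.

For $Y=(y,\eta)\in\CC^{2n}$, let
$$L_Y=\langle\eta,x\rangle-\langle y,D_x\rangle$$
be the quantization of the linear form $\sigma(Y,\cdot)$. The classical exact Egorov formula, see \cite{Ho} (proof of Proposition 5.8, and Theorem 5.12), says that for $t\ge0$, $Y\in\CC^{2n}$ and $u\in\Sch$,
\begin{equation}\label{egorov}
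e^{-tq^w}u\in\Sch\quad\text{and}\quad e^{-tq^w}L_Yu=L_{e^{-2itF}Y}\,e^{-tq^w}u.
\end{equation}
For completeness, we derive \eqref{egorov} from accretivity in the appendix. The existence of the contraction semigroup is thus the only result on quadratic operators that we use without proof.

\subsection{Smoothing properties of quadratic semigroups}
When $S=\{0\}$, M.~Hitrik, K.~Pravda-Starov and J.~Viola \cite{HPV} showed by FBI techniques that $e^{-tq^w}$ maps $L^2(\RR^n)$ into the Gelfand-Shilov space $S^{1/2}_{1/2}(\RR^n)$ for $t>0$. When $S\ne\{0\}$, only some directions of the phase space are regularized. For $I\subset\{1,\dots,n\}$, let $\RR^n_I$ and $\NN^n_I$ be the sets of vectors and of multi-indices whose entries vanish outside $I$. We prove the following result.

\begin{thm}\label{main}
Let $q$ be a quadratic form on $\RR^{2n}$ with $\re q\ge0$, and let $I,J\subset\{1,\dots,n\}$ be such that $\RR^n_I\times\RR^n_J\subset S^\perp$. There are constants $C>1$ and $0<t_0<1$ such that
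\begin{equation}\label{mainest}
\big\|x^\alpha\partial_x^\beta(e^{-tq^w}u)\big\|\le\frac{C^{1+|\alpha|+|\beta|}}{t^{(k_0+\frac12)(|\alpha|+|\beta|)}}\,(\alpha!)^{\frac12}(\beta!)^{\frac12}\,\|u\|
\end{equation}
whenever $(\alpha,\beta)\in\NN^n_I\times\NN^n_J$, $0<t\le t_0$ and $u\in L^2(\RR^n)$.
\end{thm}

The main theorem of P.~Alphonse \cite{A} (Theorem 1.3) assumes that $S^\perp=\RR^n_I\times\RR^n_J$ and $S\subset\Ker(\im F)$. Its conclusion is \eqref{mainest} with the exponent of $t$ replaced by
$$(2k_0+1)(|\alpha|+|\beta|+s),\qquad s=9n/4+2\lfloor n/2\rfloor+3.$$
This exponent is larger and $t<1$, so Theorem \ref{main} contains that theorem in full.

\begin{ex}
The Kramers-Fokker-Planck operator $-\Delta_v+\frac14|v|^2+\langle v,\nabla_x\rangle$ has $k_0=1$ and $S=\RR^n_x\times\{0\}$, see \cite{A}. Applying $v^\alpha\partial_x^\beta\partial_v^\gamma$ to its semigroup therefore costs at most the power $t^{-\frac32(|\alpha|+|\beta|+|\gamma|)}$. The same holds, with $\alpha=0$, for the Kolmogorov operator $-\Delta_v+\langle v,\nabla_x\rangle$, whose singular space $\RR^{2n}_{x,v}\times\{0\}$ is not contained in $\Ker(\im F)$.
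\end{ex}

We know of two earlier proofs of Alphonse's theorem. The original one bounds from below the real part of the exponent in the Mehler formula, estimates the derivatives of the Moyal product of $x^\alpha\,\sharp\,\xi^\beta$ with the Mehler symbol, and applies the Calder\'on-Vaillancourt theorem. The second is due to P.~Alphonse and J.~Bernier \cite{AB} (Theorems 2.1, 2.2 and 2.6). They construct a polar decomposition $e^{-tq^w}=e^{-ta_t^w}e^{-itb_t^w}$ by means of H\"ormander's calculus of Fourier integral operators with complex phase. They then bound the implicitly defined form $a_t$ from below, and deduce smoothing estimates for the selfadjoint factor. Their result contains Theorem \ref{main}, and also gives direction-dependent exponents that we do not pursue. What we contribute is the proof, not the statement.

Our argument is the following. Take $Y\in\RR^{2n}$ and write $e^{-2itF}Y=U+iV$ with $U,V$ real. Integrating \eqref{egorov} gives
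\begin{equation}\label{idea}
e^{L_V}e^{-tq^w}=e^{\frac12\sigma(V,U)}\,e^{iL_U}e^{-tq^w}e^{-iL_Y}.
\end{equation}
The operators $e^{iL_U}$ and $e^{-iL_Y}$ are unitary, so the left-hand side has norm at most $e^{\sigma(V,U)/2}$. Linear algebra shows that every $V\in S^{\sigma\perp}$ is obtained in this way, with $\sigma(V,U)=\mathcal O(t^{-(2k_0+1)}|V|^2)$. Exponential moments of this size imply \eqref{mainest}.

\begin{ex}
For $q=|\xi|^2$ and $Y=(0,b/(2t))$, one finds $U=Y$ and $V=(-b,0)$. Then \eqref{idea} gives $\|e^{\langle b,D_x\rangle}e^{t\Delta}\|\le e^{|b|^2/(4t)}$, which is the exact value of this norm.
\end{ex}

Identities such as \eqref{idea} are known. J.~Viola \cite{V} computed the norms of evolutions of shifted quadratic operators by trading complex translations for real ones, under a strict positivity assumption which here means $S=\{0\}$. That idea is the closest antecedent of our approach. Without strict positivity, \eqref{idea} is a form of the intertwining relation proved on Gaussians by G.~Giacchi, L.~Rodino and D.~Tramontana \cite{GRT}, and on all of $L^2(\RR^n)$ by G.~Giacchi \cite{G}. We prove it directly in Lemma \ref{weight}. Deducing Gaussian bounds from exponentially weighted ones is familiar from the work of E.~B.~Davies \cite{D}. The point that we have not found in the literature is that \eqref{idea}, together with a quantitative inversion of the map $Y\mapsto V$, is enough to prove the smoothing theorem.

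\subsection{Null-controllability from thick sets}
A measurable set $\omega\subset\RR^n$ is thick if, for some cube, its intersections with all translates of this cube have measures bounded below by a positive constant. The control results of \cite{A} (Theorems 1.12 and 1.15) are contained in the next statement, which follows from the smoothing estimates by the method of that paper.

\begin{cor}\label{control}
Suppose that $\re q\ge0$, that $S\subset\RR^n_x\times\{0\}$ and that $\omega$ is thick. There is $C>1$ such that, for $T>0$ and $u\in L^2(\RR^n)$,
\begin{equation}\label{obs}
\|e^{-Tq^w}u\|^2\le C\exp\Big(\frac C{T^{2k_0+1}}\Big)\int_0^T\|e^{-tq^w}u\|^2_{L^2(\omega)}\,dt.
\end{equation}
Hence, for the equation $\partial_tf+q^wf=\mathbf 1_\omega h$, every initial datum in $L^2(\RR^n)$ can be driven to zero at any time $T>0$ by a control $h\in L^2((0,T)\times\RR^n)$.
\end{cor}

\subsubsection*{Outline of the note}
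Section \ref{sec2} contains two analytic lemmas which do not involve $q$. Section \ref{sec3} contains the linear algebra and the proof of Theorem \ref{main}. Corollary \ref{control} is deduced in Section \ref{sec4}, and the appendix proves \eqref{egorov}.

\section{Regularizing effects of intertwining contractions}\label{sec2}

\subsection{Exponential weights}
For real $Y=(y,\eta)$, the operator $L_Y$ is essentially selfadjoint on $\Sch$. Its unitary group consists of the phase space translations
$$e^{i\lambda L_Y}u(x)=e^{i\lambda\langle\eta,x-\lambda y/2\rangle}u(x-\lambda y),\qquad\lambda\in\RR.$$
They preserve $\Sch$ and conjugate $(x,D_x)$ into $(x-\lambda y,D_x-\lambda\eta)$. Hence, on $\Sch$,
\begin{equation}\label{shift}
e^{i\lambda L_Y}L_V=\big(L_V-\lambda\sigma(V,Y)\big)e^{i\lambda L_Y},\qquad Y,V\in\RR^{2n}.
\end{equation}
Functions of $L_V$ are defined by the spectral theorem. In our application they will simply be multiplication operators or Fourier multipliers.

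\begin{lem}\label{weight}
Let $G$ be a contraction of $L^2(\RR^n)$ which maps $\Sch$ into itself. Suppose that $GL_Y=L_{U+iV}G$ on $\Sch$, for some $Y,U,V\in\RR^{2n}$. Then
$$\|e^{L_V}Gu\|\le e^{\frac12\sigma(V,U)}\|u\|,\qquad u\in\Sch.$$
\end{lem}

\begin{proof}
Put $\kappa=\sigma(V,U)$ and $v(\lambda)=e^{i\lambda L_U}Ge^{-i\lambda L_Y}u$. Each factor acts on a Schwartz function, so $v$ may be differentiated in $L^2(\RR^n)$ by the product rule. The hypothesis reads $i(L_UG-GL_Y)=L_VG$. With \eqref{shift}, this gives
$$v'(\lambda)=e^{i\lambda L_U}L_VGe^{-i\lambda L_Y}u=(L_V-\lambda\kappa)v(\lambda),\qquad v(0)=Gu.$$
Apply the projection $\chi_R=\mathbf 1_{[-R,R]}(L_V)$. On its range $L_V$ is bounded, so the equation integrates to
$$\chi_Rv(1)=e^{-\kappa/2}e^{L_V}\chi_RGu.$$
Since $\|v(1)\|\le\|u\|$, we conclude by monotone convergence as $R\to+\infty$.
\end{proof}

\subsection{Gelfand-Shilov seminorms}
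The next lemma is standard. The integration by parts in its second step appears in \cite{NR} (Section 6.1) and in the appendix of \cite{A}.

\begin{lem}\label{moments}
Let $K\ge1$ and $f\in\Sch$ satisfy
$$\|e^{\langle a,x\rangle}f\|\le e^{K|a|^2}\quad\text{and}\quad\|e^{\langle b,D_x\rangle}f\|\le e^{K|b|^2},\qquad a\in\RR^n_I,\ b\in\RR^n_J.$$
Then $\|x^\alpha\partial_x^\beta f\|^2\le2^n(32K)^{|\alpha|+|\beta|}\,\alpha!\,\beta!$ for all $(\alpha,\beta)\in\NN^n_I\times\NN^n_J$.
\end{lem}

\begin{proof}
\textbf{1.} Let $d$ be the cardinality of $I$, and $x_I$ the projection of $x$ on $\RR^n_I$. The Gaussian integral
$$e^{|x_I|^2/(8K)}=\Big(\frac{2K}\pi\Big)^{d/2}\int_{\RR^n_I}e^{\langle a,x\rangle-2K|a|^2}\,da$$
and Minkowski's inequality give the first of the bounds
\begin{equation}\label{gauss}
\|e^{|x_I|^2/(8K)}f\|\le2^{n/2},\qquad\|e^{|(D_x)_J|^2/(8K)}f\|\le2^{n/2}.
\end{equation}
The second is obtained in the same way on the Fourier side. Since $x^{2\alpha}\le(4K)^{|\alpha|}\alpha!\,e^{|x_I|^2/(4K)}$ for $\alpha\in\NN^n_I$, and similarly for $\beta\in\NN^n_J$, we get
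\begin{equation}\label{pure}
\|x^\alpha f\|^2\le2^n(4K)^{|\alpha|}\alpha!,\qquad\|\partial_x^\beta f\|^2\le2^n(4K)^{|\beta|}\beta!.
\end{equation}

\textbf{2.} Integration by parts, the Leibniz formula and the Cauchy-Schwarz inequality give
$$\|x^\alpha\partial_x^\beta f\|^2=\Big|\int_{\RR^n}\overline f\,\partial_x^\beta(x^{2\alpha}\partial_x^\beta f)\,dx\Big|
\le\sum_{\gamma\le\beta,\ \gamma\le2\alpha}\binom\beta\gamma\binom{2\alpha}\gamma\,\gamma!\,\|x^{2\alpha-\gamma}f\|\,\|\partial_x^{2\beta-\gamma}f\|.$$
We insert \eqref{pure} and use $4K\ge1$. The claim then follows from
$$\gamma!\sqrt{(2\alpha-\gamma)!\,(2\beta-\gamma)!}\le\sqrt{(2\alpha)!\,(2\beta)!}\le2^{|\alpha|+|\beta|}\alpha!\,\beta!$$
and from $\sum_\gamma\binom\beta\gamma\binom{2\alpha}\gamma\le4^{|\alpha|+|\beta|}$.
\end{proof}

\section{Regularizing effects of quadratic semigroups}\label{sec3}

For $Y\in\RR^{2n}$ and $t\ge0$, we write
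$$e^{-2itF}Y=U_t(Y)+iV_t(Y),\qquad\kappa_t(Y)=\sigma\big(V_t(Y),U_t(Y)\big),$$
where $U_t$ and $V_t$ are linear maps of $\RR^{2n}$. In view of Lemma \ref{weight}, we want to prescribe $V_t(Y)$ while keeping $\kappa_t(Y)$ under control.

\subsection{A coercive estimate}
The identity \eqref{integral} below expresses the well-known positivity of the flow $e^{-2itF}$. Both this identity and the use of equivalent norms on polynomials also occur in \cite{A} (Subsection 3.1), where earlier sources are given.

\begin{lem}\label{coercive}
There are $c>0$ and $0<t_0<1$ such that
$$\kappa_t(Y)\ge c\,t^{2k_0+1}|Y|^2,\qquad0<t\le t_0,\ Y\in S^\perp.$$
\end{lem}

\begin{proof}
\textbf{1.} Let $A=(\re Q)^{1/2}$ and $Z_t=e^{-2itF}Y$. We have $\kappa_t(Y)=\frac i2\sigma(\overline{Z_t},Z_t)$. By \eqref{skew}, its derivative in $t$ is $\sigma(\overline{Z_t},(F+\overline F)Z_t)=2|AZ_t|^2$. As $\kappa_0(Y)=0$,
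\begin{equation}\label{integral}
\kappa_t(Y)=2t\int_0^1|Ae^{-2it\tau F}Y|^2\,d\tau.
\end{equation}

\textbf{2.} The seminorm $Y\mapsto\sum_{j=0}^{k_0}|AF^jY|$ is a norm on $S^\perp$. Indeed, suppose that it vanishes at $Y\in\RR^{2n}$. Since $\Ker A=\Ker(\re F)$, we have $(\re F)F^jY=0$ for $j\le k_0$. By induction, $F^jY=i^j(\im F)^jY$ for these $j$. Hence $\re F(\im F)^jY=0$ for $j\le k_0$, that is, $Y\in S$.

\textbf{3.} Uniformly in $t,\tau\in[0,1]$,
$$Ae^{-2it\tau F}Y=\sum_{j=0}^{k_0}\tau^j\,\frac{(-2it)^j}{j!}AF^jY+\mathcal O(t^{k_0+1}|Y|).$$
On $\CC^{2n}$-valued polynomials in $\tau$ of degree at most $k_0$, the $L^2(0,1)$ norm is equivalent to the sum of the norms of the coefficients. For $Y\in S^\perp$ and $0<t\le1$, the first two steps therefore give
$$\Big(\frac{\kappa_t(Y)}{2t}\Big)^{1/2}\ge c_1\sum_{j=0}^{k_0}t^j|AF^jY|-C_1t^{k_0+1}|Y|\ge(c_2-C_1t)\,t^{k_0}|Y|,$$
where $c_1,c_2,C_1>0$ depend only on $q$. It suffices to take $t_0<1$ with $C_1t_0\le c_2/2$.
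\end{proof}

\subsection{The imaginary part of the flow}
We keep the constant $t_0$ of Lemma \ref{coercive}.

\begin{lem}\label{solve}
There is $M\ge1$ such that, for all $0<t\le t_0$ and $V\in S^{\sigma\perp}$, some $Y\in\RR^{2n}$ satisfies
$$V_t(Y)=V\quad\text{and}\quad\kappa_t(Y)\le M\,t^{-(2k_0+1)}|V|^2.$$
\end{lem}

\begin{proof}
If $X\in S$, then $F^jX=i^j(\im F)^jX$ for every $j\ge0$, so $e^{2itF}X$ is real. By \eqref{skew}, the number $\sigma(e^{-2itF}Y,X)=\sigma(Y,e^{2itF}X)$ is then real for all $Y\in\RR^{2n}$. Thus $V_t$ takes its values in $S^{\sigma\perp}$.

For $Y\in S^\perp$, Lemma \ref{coercive} and the bound $|U_t(Y)|\le e^{2\|F\|}|Y|$ give
\begin{equation}\label{sandwich}
c\,t^{2k_0+1}|Y|^2\le\kappa_t(Y)\le e^{2\|F\|}\,|V_t(Y)|\,|Y|.
\end{equation}
So $V_t:S^\perp\to S^{\sigma\perp}$ is injective. It is onto because the two spaces have the same dimension. If $Y\in S^\perp$ is the preimage of $V$, then \eqref{sandwich} yields first $|Y|\le c^{-1}e^{2\|F\|}t^{-(2k_0+1)}|V|$, and then $\kappa_t(Y)\le c^{-1}e^{4\|F\|}t^{-(2k_0+1)}|V|^2$.
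\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Fix $0<t\le t_0$ and put $K=Mt^{-(2k_0+1)}\ge1$. Let $u\in\Sch$ with $\|u\|=1$, and let $f=e^{-tq^w}u\in\Sch$.

For $(a,b)\in\RR^n_I\times\RR^n_J$, set $V=(-b,a)$. The form $\sigma(V,\cdot)=\langle(a,b),\cdot\rangle$ vanishes on $S$ by assumption, so $V\in S^{\sigma\perp}$. Choose $Y$ as in Lemma \ref{solve}. By \eqref{egorov}, Lemma \ref{weight} applies with $G=e^{-tq^w}$ and $U=U_t(Y)$, and gives
$$\big\|e^{\langle a,x\rangle+\langle b,D_x\rangle}f\big\|\le e^{\kappa_t(Y)/2}\le e^{K(|a|^2+|b|^2)}.$$
The cases $b=0$ and $a=0$ are the hypotheses of Lemma \ref{moments}. We obtain \eqref{mainest} for Schwartz data, with $C=\max(2^{n/2},\sqrt{32M})$. The estimate extends to $u\in L^2(\RR^n)$ by density, because $x^\alpha\partial_x^\beta e^{-tq^w}$ is continuous from $L^2(\RR^n)$ to $\mathscr S'(\RR^n)$.\qed

\section{Application to null-controllability}\label{sec4}

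We prove Corollary \ref{control} with the same two external results as in \cite{A} (Section 4). Let $\pi_k$, $k\ge1$, be the Fourier projection onto the frequencies in $[-k,k]^n$. Since $\omega$ is thick, O.~Kovrijkine's inequality \cite{K} (Theorem 3) provides $c_1>0$ such that
\begin{equation}\label{spectral}
\|\pi_ku\|\le e^{c_1k}\|\pi_ku\|_{L^2(\omega)},\qquad k\ge1,\ u\in L^2(\RR^n).
\end{equation}
The assumption on $S$ allows us to take $I=\emptyset$ and $J=\{1,\dots,n\}$ in Subsection \ref{proofmain}. The second bound in \eqref{gauss} and density then give, with $m=2k_0+1$ and $c_2=1/(8M)$,
\begin{equation}\label{dissip}
\|(1-\pi_k)e^{-tq^w}u\|\le2^{n/2}e^{-c_2t^mk^2}\|u\|,\qquad k\ge1,\ 0<t\le t_0,\ u\in L^2(\RR^n).
\end{equation}

The Lebeau-Robbiano type theorem of \cite{BEPS} (Theorem 3.2) states that estimates of the form \eqref{spectral} and \eqref{dissip}, with powers $k^a$ and $k^b$ in place of $k$ and $k^2$ and with $0<a<b$, imply
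$$\|e^{-Tq^w}u\|^2\le C\exp\big(CT^{-\frac{am}{b-a}}\big)\int_0^T\|e^{-tq^w}u\|^2_{L^2(\omega)}\,dt$$
for some $C>1$ and all small $T>0$. This is \eqref{obs} for small $T$, and contractivity extends it to all $T>0$.

Finally, $\overline q$ has the same singular space as $q$, so \eqref{obs} also holds for the adjoint semigroup $(e^{-t\overline q^w})_{t\ge0}$. Observability of the adjoint semigroup is equivalent to null-controllability, see \cite{C} (Theorem 2.44).\qed

\section{Appendix}

We prove \eqref{egorov} by a standard commutator argument. Write $P=q^w$ and let $u\in\Sch$.

\subsection{Invariance of the Schwartz space}
Let $\Pi_k$ be the orthogonal projection onto the span of the Hermite functions of total degree $k$. The space $\Sch$ and its topology are defined by the norms $\|u\|_m^2=\sum_k(1+k)^{2m}\|\Pi_ku\|^2$, $m\ge1$. Since $P$ has degree at most two in the creation and annihilation operators,
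$$\Pi_lP\Pi_k=0\quad\text{if }|k-l|>2,\qquad\|P\Pi_k\|\le C(1+k).$$

For $N\ge1$, put $w_k=\min(1+k,N)^m$ and $W=\sum_kw_k\Pi_k$. The operator $W-N^m$ is a finite combination of the $\Pi_k$, so $W$ preserves the domain of $P$. The ratio $w_l/w_k$ lies between $1$ and $((1+l)/(1+k))^m$. Hence $w_l/w_k-1=\mathcal O_m((1+k)^{-1})$ for $|k-l|\le2$, uniformly in $N$. It follows that
$$B=[W,P]W^{-1}=\sum_{|k-l|\le2}\Big(\frac{w_l}{w_k}-1\Big)\Pi_lP\Pi_k,$$
which has five diagonals of uniformly bounded blocks, satisfies $\|B\|\le C_m$ with $C_m$ independent of $N$.

The function $g(t)=We^{-tP}u$ solves $g'=-Pg-Bg$. As $P$ is accretive, $\|g(t)\|\le e^{C_mt}\|Wu\|$. Letting $N\to+\infty$, we obtain
\begin{equation}\label{schwartz}
\|e^{-tP}u\|_m\le e^{C_mt}\|u\|_m,\qquad m\ge1.
\end{equation}
So $e^{-tP}u\in\Sch$. Applied to $P^2u$, the estimate \eqref{schwartz} also bounds the second time derivative of $e^{-tP}u$ in every norm $\|\cdot\|_m$, locally uniformly in $t$. By Taylor's formula, $t\mapsto e^{-tP}u$ is differentiable with values in $\Sch$.

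\subsection{The Egorov formula}
The commutator of $L_Z$ with a Weyl quantization differentiates the symbol in the direction $Z$: we have $[L_Z,P]=i\langle Z,\nabla q\rangle^w$. Since $\langle Z,\nabla q(X)\rangle=2\sigma(X,FZ)$, this reads
$$[L_Z,P]=-2iL_{FZ},\qquad Z\in\CC^{2n}.$$
With $Z_t=e^{-2itF}Y$, the $\Sch$-valued function $h(t)=L_{Z_t}e^{-tP}u$ therefore satisfies
$$h'(t)=\big(-2iL_{FZ_t}-L_{Z_t}P\big)e^{-tP}u=-Ph(t),\qquad h(0)=L_Yu.$$
By uniqueness for this Cauchy problem, $h(t)=e^{-tP}L_Yu$, which is \eqref{egorov}.

\end{document}
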